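\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\tho}{\textrm{\th}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Exact solutions on the Randall-Sundrum 2-brane:}\\[2mm]
{\Large\bf uniqueness and stability when the bulk is not fixed}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
ABSTRACT
\end{center}
Anber and Sorbo classified the purely tensional 2-branes that can be embedded in the AdS C-metric. We classify static braneworlds without prescribing the bulk metric and without assuming any spatial symmetry. The spatial slices are compact or asymptotically Randall-Sundrum, and the tidal tensor obeys an open condition: it is bounded, and its largest eigenvalue is uniformly separated from the others. We prove that the bulk is then the AdS C-metric or a limit of it, and that every piece of brane belongs to the Anber-Sorbo list. In this class the only black hole on a smooth critical brane is that of Emparan, Horowitz and Myers. We also show that this black hole and its de Sitter version have no growing gravitational modes, for any mass. Finally, we prove an inequality between periods that Anber and Sorbo observed numerically, and use it to construct black holes attached to any number of strings.

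\section{Introduction}

Exact black holes localized on a Randall-Sundrum brane~\cite{RS} have been known in the case of a 2-brane since the work of Emparan, Horowitz and Myers (EHM)~\cite{EHM}. They are obtained by cutting the AdS C-metric with a brane whose tension is tuned to the acceleration of the bulk black hole. Through holography they describe black holes in 2+1 dimensions corrected by a strongly coupled Conformal Field Theory (CFT)~\cite{dual}.

Anber and Sorbo~\cite{AS} removed the tuning and determined all the purely tensional branes of the AdS C-metric. They found two classes, which describe evolving lumps of radiation and accelerated black holes. Many more solutions have been studied since, including rotating and charged black holes~\cite{qBTZ,primer}, de Sitter black holes~\cite{dS} and solitons~\cite{HPR}. All of them start from a bulk in the C-metric family.

This leaves open whether the list is short because of the Einstein equations or because of the ansatz. The rigidity results known to us do not decide the question. Those of Kodama~\cite{Kodama} assume a large spatial symmetry group or a foliation by branes. The uniqueness theorem of Wells for the C-metric~\cite{Wells} uses two Killing vectors and has neither a brane nor a cosmological constant. Likewise, the quasinormal modes computed in~\cite{NK,CRRV} belong to test fields, so that the geometry does not fluctuate.

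In this paper the bulk metric is an unknown. Our main result is that the static part of the Anber-Sorbo classification still holds when the C-metric ansatz is replaced by an inequality on the tidal field (Theorem~1). It yields a uniqueness theorem for the EHM black hole and its de Sitter version, in which axisymmetry and the number and topology of the horizons are conclusions (Theorem~2). No classification of this kind can be expected for time dependent solutions, since the bulk carries gravitational waves. We prove instead, with no condition on the tidal field, that the same black holes are mode stable under coupled perturbations of the bulk and the brane (Theorem~3).

The idea behind Theorem~1 comes from Riemannian geometry. Building on Derdzi\'nski~\cite{Der}, Wu~\cite{Wu} and LeBrun~\cite{LeB} showed that a closed Einstein four-manifold with $\det W^+>0$ is conformally K\"ahler, up to a double cover. Biquard, Gauduchon and LeBrun~\cite{BGL} used this to prove the rigidity of gravitational instantons. Catino and Dameno~\cite{CD} showed that a simple largest eigenvalue of $W^+$ is enough. Our divergence identity is a static counterpart of these arguments, and we derive it from scratch. The new points are that its flux vanishes on a brane of any tension, on horizons and at Randall-Sundrum infinity, and that the brane can then be determined globally.

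Section 2 fixes the notation and the hypotheses. Section 3 describes the static solutions, section 4 treats the perturbations, and section 5 discusses the scope of the results. Theorem~1 is proved in the appendix.

\section{The setting}

The bulk satisfies $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with $\Lambda=-3/\ell^2$. We impose $Z_2$ symmetry and work on one side of the brane, with outward unit normal $n$. For tension $\tau\ne0$ the junction condition is
\begin{equation}\label{israel}
\nabla_U n=b\,U\quad\text{for all tangent }U,\qquad b=2\pi G_4\tau .
\end{equation}
The brane is critical if $b=1/\ell$ and supercritical if $b>1/\ell$. Two pieces of brane may meet along an edge. An edge with exterior angle $\vartheta$ is a string of tension $\vartheta/4\pi G_4$~\cite{Hay,AS}.

We write the AdS C-metric as
\begin{equation}\label{C}
ds^2=\frac{1}{A^2(x-y)^2}\left[-H(y)\,dt^2+\frac{dy^2}{H(y)}+\frac{dx^2}{G(x)}+G(x)\,d\phi^2\right],\qquad H=1+\lambda-G,
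\end{equation}
where $x>y$, $1+\lambda=1/(A\ell)^2$, and $G$ is a cubic with leading term $-\mu x^3$, $\mu>0$. If $G$ is positive at one of its critical points, we can move that point to the origin and rescale to get
\begin{equation}\label{normal}
G(x)=1+kx^2-\mu x^3,\qquad k=0,\pm1 .
\end{equation}
This is the form used in~\cite{AS}, with $\mu=2G_4mA$. The bracket in~(\ref{C}) is the product of a Lorentzian surface $L$, with coordinates $(t,y)$, and a Riemannian surface $\Sigma$, with coordinates $(x,\phi)$.

The static branes of~\cite{AS} are of two kinds. The first are the surfaces of constant $y$ with $H'(y)=0$. The second are the products of $L$ with a geodesic $x=\xi(\phi)$ of $\Sigma$, where
\begin{equation}\label{xi}
\left(\frac{d\xi}{d\phi}\right)^2=\frac{G(\xi)^3}{\alpha^2}-G(\xi)^2,\qquad \alpha=\frac bA .
\end{equation}

By a {\em static braneworld} we mean any solution $-N^2dt^2+h$ on ${\mathbb R}\times S$, where $S$ is a connected three-manifold with piecewise smooth boundary. The fields $N$ and $h$ are smooth up to the boundary, edges included. Each face of the boundary is one of the following:
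\begin{itemize}
\item a horizon, where $N=0$ and $dN\neq0$;
\item a piece of brane, where~(\ref{israel}) becomes $\nabla_Un=bU$ and $n\cdot\nabla N=bN$.
\end{itemize}
Different pieces may have different tensions, and $N>0$ away from the horizons.

We take $S$ to be either compact, as for a static patch bounded by horizons, or {\em asymptotically Randall-Sundrum}. The latter means that, outside a compact set, $S$ is the exterior of a large ball in the half space $z\ge\ell$ of ${\mathbb R}^3$, and that $h$ and $N$ stay within constant factors of $(\ell/z)^2\delta_{ij}$ and $\ell/z$. No rate of approach is required.

The tidal tensor $E_{ij}=-C_{0i0j}$ is traceless, and the field equations read
\begin{equation}\label{static}
E=-\frac{\nabla^2N}{N}-\frac\Lambda3\,h=\frac{2\Lambda}{3}\,h-{\rm Ric}(h).
\end{equation}
Let $E_1\ge E_2\ge E_3$ be its eigenvalues, so that $E_1$ is the strongest tidal stretching. Our hypothesis is that, for some constants $c,C>0$,
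\begin{equation}\label{gap}
0<E_1\le C,\qquad E_1-E_2\ge c\,E_1\qquad\text{on }S .
\end{equation}
For compact $S$ this says only that $E_1>E_2$ everywhere. The metric~(\ref{C}) has $E_1=\mu A^2(x-y)^3$ and $E_2=E_3=-E_1/2$.

\section{Time independent solutions}

\begin{theorem}
Let a static braneworld be compact or asymptotically Randall-Sundrum, and let it satisfy~(\ref{gap}). Then the bulk is locally the metric~(\ref{C}) with $\mu>0$, or one of two limits of it: Schwarzschild-AdS, with horizon curvature of any sign, and its double analytic continuation. Each piece of brane is one of the two kinds described in section 2, or the corresponding limit.
\end{theorem}

The proof in the appendix gives the following more precise information. The eigenvector $e$ of $E_1$ is normal to the horizons, and it is either tangent or normal to each piece of brane. The metric $\hat g=E_1^{2/3}g$ is locally a product
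\begin{equation}\label{product}
\hat g=g_L+\gamma,\qquad g_L=-\hat N(\rho)^2dt^2+d\rho^2,
\end{equation}
with $\partial_\rho$ along $e$. There are functions $X$ and $Y$, defined on all of $S$, with $E_1^{1/3}=X-Y$. The function $X$ is independent of $\rho$, while $Y$ depends only on $\rho$. They obey
\begin{equation}\label{XY}
\begin{aligned}
|\hat\nabla X|^2&=G(X), &\qquad \hat\nabla^2X&=\tfrac12G'(X)\,\gamma,\\
|\hat\nabla Y|^2&=H(Y), & \hat\nabla^2Y&=\tfrac12H'(Y)\,g_L,
\end{aligned}
\end{equation}
with $G(x)=c_0+c_1x-x^3$ and $H=\ell^{-2}-G$. A piece of brane tangent to $e$ cuts the surfaces of constant $\rho$ in geodesics of $\gamma$, and along these the outward unit normal derivative of $X$ is $-b$.

To pass from this local statement to global ones we need to know when a geodesic can close.

\subsection{The period of the embedding}

Take $k=-1$ and let $x_2$ be the positive zero of $G$. The axis $x=x_2$ is regular when $\phi$ has period $\Delta\phi_{\rm bulk}=4\pi/|G'(x_2)|$. A nonconstant periodic solution of~(\ref{xi}) oscillates between two simple zeros $x_\pm$ of $G-\alpha^2$, with $-2/(3\mu)<x_-<0<x_+$ and $0<\alpha<1$. Call its period $\Delta\phi_{\rm brane}$. Anber and Sorbo found numerically that it exceeds the bulk period. We now prove that, for all these parameters,
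\begin{equation}\label{period}
\Delta\phi_{\rm bulk}<2\pi\le\Delta\phi_{\rm brane}.
\end{equation}

The first inequality follows from $x_2<1$ and $|G'(x_2)|=(2+\mu x_2^3)/x_2$. For the second, set $w=x\sqrt{1+\mu x}$. This is an increasing function for $x>-2/(3\mu)$, and $G=1-w^2$. Substituting $w=\sqrt{1-\alpha^2}\,\sin\beta$ gives
\begin{equation}
\Delta\phi_{\rm brane}=2\int_{x_-}^{x_+}\frac{\alpha\,dx}{G\sqrt{G-\alpha^2}}
=\int_0^{2\pi}\frac{dx}{dw}\;\frac{\alpha\,d\beta}{\cos^2\beta+\alpha^2\sin^2\beta}.
\end{equation}
The last factor is a positive measure of total mass $2\pi$, invariant under $w\to-w$. In terms of $\eta=\sqrt{1+\mu x}>1/\sqrt3$,
\begin{equation}
\frac{dx}{dw}=\frac{2\eta}{3\eta^2-1},\qquad \frac{d^2x}{dw^2}=-2\mu\,\frac{3\eta^2+1}{(3\eta^2-1)^3}.
\end{equation}
The second expression increases with $\eta$, so $dx/dw$ is convex in $w$. Its average over $\pm w$ is therefore at least its value at $w=0$, which is 1. This proves~(\ref{period}).

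\subsection{Smooth branes}

Consider the region
\begin{equation}\label{EHM}
k=-1,\qquad A=b\ge1/\ell,\qquad 0\le x\le x_2,\qquad y_h\le y\le y_c ,
\end{equation}
with a regular axis. Here $y_h<y_c\le0$ are consecutive zeros of $H=\lambda+y^2+\mu y^3$.

For a critical brane $\lambda=0$ and $y_h=-1/\mu$, and $y_c=0$ lies at infinite distance. This is the EHM black hole. It is asymptotically Randall-Sundrum: rescaling $x$ and $\phi$ makes it comparable, at small $|y|$, with the metric with $\mu=0$, which is the empty brane with $z=\ell(1-x/y)$. For a supercritical brane $S$ is compact, and~(\ref{EHM}) is the de Sitter black hole of~\cite{dS}. Both solutions satisfy~(\ref{gap}).

\begin{theorem}
In addition to the hypotheses of Theorem 1, suppose that there are no strings, that $b\ge1/\ell$, and that some horizon meets the brane. Then the solution is globally~(\ref{EHM}) or, when $b>1/\ell$, its Nariai limit $y_h\to y_c$.
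\end{theorem}

Let $\Sigma$ be a connected horizon that meets the brane. It is compact, because $N>0$ in the asymptotic region. On $\partial\Sigma$ we have $n\cdot\nabla N=0$, so the brane is tangent to $e$ there. Thus $\partial\Sigma$ consists of closed geodesics of $\gamma$, along which $\hat\nabla X$ points inward. In particular $X$ is not constant.

We first show that $\Sigma$ is a disc. By~(\ref{XY}), rotating $\hat\nabla X$ through a right angle gives a local Killing vector. A nontrivial Killing vector cannot vanish together with its derivative, so each critical point of $X$ is a nondegenerate maximum or minimum. Every point other than a minimum flows along $\hat\nabla X$ to a maximum. The basins are open, and $\Sigma$ with finitely many points removed is connected, so there is exactly one maximum.

Each gradient line leaving this maximum either ends at a minimum or crosses $\partial\Sigma$ transversally. Both conditions are open in the initial direction, and $\partial\Sigma$ is not empty, so all the lines cross. Therefore $\Sigma$ is a disc $\xi(\phi)\le x\le x_2$ around a regular axis, with $x=X$ and $\gamma=dx^2/G+G\,d\phi^2$.

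The function $\xi$ solves~(\ref{xi}) and has period $\Delta\phi_{\rm bulk}$. If it were not constant, it would oscillate about a local maximum of $G$. We could then normalize to $k=-1$, and~(\ref{period}) would be violated. So $\xi$ is constant, and since the curve is a geodesic, $G'(\xi)=0$ and $G(\xi)=b^2$.

We move this critical point to the origin as in~(\ref{normal}), which gives $A=b$ and $\lambda\le0$. The value $y_0$ of $y$ on $\Sigma$ is negative, because $x>y$. It is also a zero of $H$, because~(\ref{XY}) implies $dY/d\rho\propto\hat N$. For $k=0$ or $1$ the function $H=\lambda-ky^2+\mu y^3$ has no negative zero. Hence $k=-1$.

Now transport $\Sigma$ along $\partial_\rho$. If $y_0$ is a simple zero,~(\ref{XY}) shows that $y$ runs through the interval between $y_h$ and $y_c$. If it is a double zero, which requires $\lambda<0$, then $y$ is constant and $g_L$ is a de Sitter static patch. This is the Nariai limit.

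The flow is tangent to the brane, and bounded intervals of $\rho$ have finite length in the complete metric $h$. The flow cannot run into a piece of brane normal to $e$. Such a piece would contain the whole transported copy of $\Sigma$, and would meet the first piece at a right angle, forming a string. So the flow continues forever or until $\hat N$ vanishes again.

We obtain a local isometry from the complete spatial slice of the model onto $S$, which takes brane to brane and horizons to horizons. It is therefore a covering. The model slice is a closed ball if $b>1/\ell$. If $b=1/\ell$, it is simply connected and every deck transformation preserves its only horizon, a closed disc. By Brouwer's theorem every deck transformation has a fixed point, so the covering is trivial. This proves Theorem~2.

The theorem implies that these black holes are isolated at every mass. Let $E^0_i$ be the tidal eigenvalues of~(\ref{EHM}). Consider another static black hole on a smooth brane with $b\ge1/\ell$, compact or asymptotically Randall-Sundrum. Suppose that, under some identification of the spatial slices,
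\begin{equation}
|E_i-E_i^0|\le\epsilon_0E_1^0\qquad\text{with }\epsilon_0<3/4 .
\end{equation}
Then $E_1-E_2\ge(3/2-2\epsilon_0)E^0_1$, so~(\ref{gap}) holds and the second solution belongs to the same family. No other branch of static black holes, axisymmetric or not, can approach~(\ref{EHM}) in this norm.

\subsection{Branes with strings}

The inequality~(\ref{period}) also produces solutions. Take $k=-1$, $\alpha<1$ and $b\ge1/\ell$, and suppose that $H$ has two negative zeros $y_h<y_c$. Let $\xi_0$ be the nonconstant geodesic with $\xi_0(0)=x_+$. Divide the range of $\phi$ into any number $j\ge1$ of sectors, with arbitrary widths
\begin{equation}
\phi_1+\dots+\phi_j=\Delta\phi_{\rm bulk}.
\end{equation}
In each sector let $\xi$ follow $\xi_0$ down from $x_+$ for half the width, and return to $x_+$ along the mirror image. Neighboring sectors join smoothly.

By~(\ref{period}), the midpoint of each sector is reached before the lower turning point, so $x_i=\xi_0(\phi_i/2)>x_-$. The region $x\ge\xi(\phi)$ has a convex corner there. The geodesic crosses the circle $x=x_i$ at an angle with cosine $\alpha/\sqrt{G(x_i)}$, so the corner is a string of positive tension
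\begin{equation}
T_i=\frac1{2\pi G_4}\arccos\frac{\alpha}{\sqrt{G(x_i)}} .
\end{equation}
Since $G(y_c)=1+\lambda\le\alpha^2$, we have $y_c\le x_-<x_i$. The static region is therefore compact and satisfies~(\ref{gap}).

For $j=1$ this is the accelerated black hole of~\cite{AS} pulled by a string. For $j\ge2$ it is a black hole held by $j$ strings with generally unequal tensions, a braneworld analogue of the configurations of~\cite{FF}.

\section{Time dependent perturbations}

We now perturb~(\ref{EHM}). We use units $A=b=1$ and set
\begin{equation}
\Omega=x-y,\qquad dr_*=dy/H,\qquad D_\pm=\partial_t\pm\partial_{r_*}.
\end{equation}
We choose a gauge in which the brane stays at $x=0$, so that its bending is part of $\delta g$. With $l_\pm=\Omega D_\pm/\sqrt{2H}$ and $g$-orthonormal vectors $e_A=(e_x,e_\phi)$, define
\begin{equation}
\Phi^\pm_{AB}=H\,\Omega^{-3}\;\delta\big[C(l_\pm,e_A,l_\pm,e_B)\big].
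\end{equation}
These traceless symmetric tensors on $\Sigma$ encode $\delta\Psi_0$ and $\delta\Psi_4$. On a type D background they depend neither on the gauge nor on how the null frame is perturbed~\cite{Teuk}.

A {\em mode} is a solution $\delta g\propto e^{st}$ of the linearized Einstein and junction equations. It must be smooth up to the brane, on the axis and across the future nondegenerate horizons. On the critical brane we require at $y\to0$ that $\Phi^\pm$ be bounded by a power of $1/|y|$ at fixed $t$. If $\re s=0$ we also require that there be no incoming wave, in the sense of section 4.2.

\begin{theorem}
For every black hole~(\ref{EHM}), each mode with $\re s\ge0$ and $s\ne0$ is pure gauge: $\delta g={\cal L}_\zeta g$, with $\zeta$ tangent to the brane.
\end{theorem}

\subsection{The angular problem}

The Teukolsky equation is known to separate on the C-metric~\cite{Pres}. We derive the form we need with the GHP equations and sign conventions~\cite{GHP}. The Bianchi identity is conformally covariant, so $\psi_i=\Omega^{-3}\Psi_i$ are the components of a massless spin-2 field in the metric $\Omega^2g$. The Weyl scalars of that metric are $\Omega\psi_i$. In the background it is a product, its weighted spin coefficients vanish, and $\psi_2=-\mu/2$. At first order,
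\begin{equation}
\tho'\psi_0-\eth\psi_1=3\sigma\psi_2,\qquad
\eth'\psi_0-\tho\psi_1=3\kappa\psi_2,\qquad
\tho\sigma-\eth\kappa=\Omega\psi_0 .
\end{equation}
On the product $\tho$ and $\eth$ commute, so $(\tho\tho'-\eth\eth'+\frac32\mu\Omega)\psi_0=0$. Moreover,
\[
2\tho\tho'\psi_0=D_+\big[H^{-2}D_-(H\psi_0)\big],\qquad
-2\eth\eth'\psi_0=(-\Delta_\Sigma+2K)\psi_0 ,
\]
where $\Delta_\Sigma$ is the tensor Laplacian and $K=1+3\mu x$ is the curvature of $\Sigma$. Together with the time reversed equation, this gives
\begin{equation}\label{teuk}
D_\pm\big(H^{-2}D_\mp\Phi^\pm\big)+H^{-1}({\cal A}-3\mu y)\Phi^\pm=0,\qquad
{\cal A}=-\Delta_\Sigma+2+9\mu x .
\end{equation}

We next show that the junction condition respects the separation. On any brane in any Einstein bulk, tangent vectors $U,V,W$ satisfy
\begin{equation}\label{weylbc}
C(n,U,V,W)=0,\qquad (\nabla_nC)(n,U,n,V)=-3b\,C(n,U,n,V).
\end{equation}
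The first relation is the Codazzi equation for~(\ref{israel}). For the second, let $e_a$ be an orthonormal tangent frame and differentiate $C(e_a,U,n,V)=0$ along $e^a$. The terms in which the derivative acts on $e_a$, $U$ and $n$ contribute $-3b$, $+b$ and $-b$ times $C(n,U,n,V)$. The tangential divergence of $C$ is thus $3b\,C(n,U,n,V)$, and $\nabla^\mu C_{\mu\nu\rho\sigma}=0$ gives the result.

Choose the perturbed frame so that $e_x=-n$ on the brane. The first relation gives $\Phi^\pm_{x\phi}=0$. For the other component, write $l=l_\pm$ and expand
\[
n\big[C(n,l,n,l)\big]=(\nabla_nC)(n,l,n,l)+2C(\nabla_nn,l,n,l)+2C(n,\nabla_nl,n,l).
\]
The second term vanishes because $\nabla_nn$ is tangent. In the background $\nabla_nl\propto n$, so the tangential part of $\nabla_nl$ is a first order combination of $l$ and $e_\phi$. It multiplies components of $C$ that vanish in the background, so the third term is of second order. Since $n(\log\Omega)=-b$, we obtain
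\begin{equation}\label{bc}
\Phi^\pm_{x\phi}=0,\qquad\partial_x\Phi^\pm_{xx}=0\qquad\text{at }x=0 .
\end{equation}

These conditions involve neither $t$ nor $y$, and they remove the boundary terms in Green's formula. Thus ${\cal A}$ is a self-adjoint elliptic operator on the disc $\Sigma$, with a complete set of eigentensors. Because $x\ge0$, all its eigenvalues satisfy $\nu\ge2$.

\subsection{The radial problem}

Let $F^\pm(t,y)$ be the projection of $\Phi^\pm$ on an eigentensor. It obeys~(\ref{teuk}) with ${\cal A}$ replaced by $\nu$. On the future black hole horizon the regular null vectors are $D_+$ and $H^{-1}D_-$. On the future cosmological horizon they are $H^{-1}D_+$ and $D_-$. Therefore
\begin{equation}\label{ends}
\begin{aligned}
y\to y_h:&\quad F^+,\ H^{-2}F^-\ =\ e^{s(t+r_*)}\times(\text{smooth in }y),\\
y\to y_c:&\quad H^{-2}F^+,\ F^-\ =\ e^{s(t-r_*)}\times(\text{smooth in }y).
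\end{aligned}
\end{equation}

On the critical brane $y_c=0$ is an irregular singular point of rank one. The equation for $F^\pm$ has two solutions there, equal to $e^{s(t\pm r_*)}$ and $H^2e^{s(t\mp r_*)}$ times asymptotic power series in $y$ that can be differentiated termwise. The solution proportional to $e^{s(t+r_*)}$ is the incoming wave. For $\re s>0$ it violates the power bound, and for $\re s=0$ we have excluded it. So~(\ref{ends}) holds in this case too.

We now use a transformation of the kind introduced by Chandrasekhar~\cite{Chandra}. In the coordinates $v=t+r_*$ and $y$, with primes denoting $\partial_y$, the equation for $F=F^+$ is
\begin{equation}
HF''+(2\partial_v-H')F'-(\nu-3\mu y)F=0 .
\end{equation}
Differentiate it twice. The terms in $F'$ cancel because $H'''=6\mu$, and $P=F''$ satisfies
\[
(HP')'+2\partial_vP'=(\nu+2+3\mu y)P .
\]
The same holds for $F^-$ after time reversal. Hence $P^\pm=(H^{-1}D_\mp)^2F^\pm$ both solve
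\begin{equation}\label{RW}
(\partial_t^2-\partial_{r_*}^2)P+H\,(\nu+2+3\mu y)P=0 .
\end{equation}
By~(\ref{ends}), each $P^\pm$ equals $e^{s(t+r_*)}$ times a smooth function near $y_h$, and $e^{s(t-r_*)}$ times a smooth function near $y_c$. Let $P_h$ and $P_c$ be the values of these functions at the two ends.

The potential in~(\ref{RW}) is not manifestly positive. However, $y$ is a static solution of the equation with $\nu=0$, and it has no zero between $y_h$ and $y_c$. Writing $P=e^{st}\,y\,Q(r_*)$, with dots for $d/dr_*$, we get
\[
\frac{d}{dr_*}\big(y^2\dot Q\big)=(s^2+\nu H)\,y^2Q .
\]
Multiply by $\bar s\bar Q$, integrate and take the real part:
\begin{equation}
\re s\int y^2\Big(|\dot Q|^2+\big(|s|^2+\nu H\big)|Q|^2\Big)dr_*
=\Big[\re\big(\bar s\,y^2\bar Q\dot Q\big)\Big]_{-\infty}^{+\infty}.
\end{equation}
For $\re s>0$ the right side vanishes, so $P=0$. For $\re s=0$ it equals $-|s|^2(|P_h|^2+|P_c|^2)$, so $P_h=0$. The potential decays exponentially as $r_*\to-\infty$, and again $P=0$.

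It follows that $F^\pm=e^{s(t\pm r_*)}(d_0^\pm+d^\pm_1y)$ with constants $d_i^\pm$. Unless these vanish, $F^+$ violates~(\ref{ends}) at $y_c$ and $F^-$ violates it at $y_h$. By completeness of the eigentensors, $\Phi^\pm=0$.

\subsection{Back to the metric}

It remains to prove an analogue of Wald's theorem for Kerr~\cite{Wald}. Take the real or the imaginary part of the mode. Since $\Psi_2\ne0$, a first order rotation of the frame sets $\Psi_1=\Psi_3=0$. The metric $g+\epsilon\,\delta g$ is then Einstein and of type D up to $O(\epsilon^2)$.

In a type D Einstein space, the real part of $\Psi_2^{-1/3}$ times the unit self-dual principal bivector is a conformal Killing-Yano tensor~\cite{WP}, and its divergence is a Killing vector~\cite{HS}. The proofs use only the Ricci and Bianchi identities and division by $\Psi_2$, so they hold here up to $O(\epsilon^2)$. In the background the tensor is a constant multiple of $\Omega^{-3}dt\wedge dy$, whose divergence is a nonzero constant multiple of $\partial_t$.

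The perturbed metric therefore has a Killing vector $\partial_t+\epsilon Z$ to first order. Here $Z$ is a linear differential expression in $\delta g$, with coefficients independent of $t$. This says that ${\cal L}_{\partial_t}\delta g+{\cal L}_Zg=0$. For the complex mode we obtain $\delta g={\cal L}_\zeta g$, with $\zeta=-Z/s\propto e^{st}$.

Undoing this diffeomorphism leaves the C-metric with the brane displaced by an amount proportional to $\zeta^x$. Let $\omega$ be the first order component of its normal along $L$. Evaluate the first relation in~(\ref{weylbc}) on the tangential projections of $(e_\phi,V,e_\phi)$, with $V$ along $L$. The result is $-\frac32E_1\,g(\omega,V)=0$, so $\omega=0$. In particular $\partial_t\zeta^x=s\,\zeta^x=0$ on the brane. Hence $\zeta$ is tangent to the brane, which proves Theorem~3.

\section{Discussion and Conclusions}

The classification of~\cite{AS} describes the branes that fit in one family of bulks. We have shown that its static part is forced by the field equations on the whole class~(\ref{gap}). In CFT language, the dressed conical singularity of EHM is the only static black hole on a smooth critical brane whose dual lies in this class. A different one, for instance a configuration with two black holes, would need unbounded curvature, or its two largest tidal eigenvalues would have to coincide somewhere or have a ratio that approaches one at infinity.

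Theorem~3 applies at every mass, including that of the large black holes which are flattened against the brane. With $r=-1/y$, equation~(\ref{RW}) is the Regge-Wheeler equation for the metric function $1-\mu/r+\lambda r^2$, with $l(l+1)$ replaced by $\nu+2$. The brane enters it only through the spectrum of ${\cal A}$ with the conditions~(\ref{bc}).

The results have limits. We have not shown that~(\ref{gap}) can be dropped from Theorem~2. Solutions whose static region includes a conformal boundary, such as the quantum BTZ black hole~\cite{qBTZ}, are not covered, because we do not control the flux or the boundary conditions there. Theorem~3 concerns linear modes of black holes without strings, and does not establish nonlinear stability.

\appendix
\section{No other static solutions}

Here we prove Theorem~1. We construct a vector field with nonnegative divergence, show that it has no flux, and solve the equations that result. Derivatives refer to $h$ unless they carry a hat. We write
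\[
a=\nabla\log N,\qquad \Div V=N^{-1}\nabla\cdot(NV).
\]

\subsection*{Equations for the tidal tensor}

By~(\ref{static}) the scalar curvature of $h$ is constant, so $\nabla^iE_{ij}=0$. In an eigenframe of $E$ the curvature operator is diagonal, and the plane orthogonal to $e_l$ has sectional curvature $E_l+\Lambda/3$. Commuting derivatives in $NE=-\nabla^2N-\frac\Lambda3Nh$ then gives
\begin{equation}\label{cod}
\nabla_kE_{ij}-\nabla_iE_{kj}=-2a_kE_{ij}+2a_iE_{kj}-(Ea)_kh_{ij}+(Ea)_ih_{kj}.
\end{equation}
We apply $\nabla^k$ and use
\[
\nabla a=-E-\tfrac\Lambda3h-a\otimes a,\qquad
\nabla^k\nabla_iE_{kj}=\big(\Lambda E-3E^2+|E|^2h\big)_{ij}.
\]
Eliminating $a^k\nabla_jE_{ki}$ with~(\ref{cod}), we find
\begin{equation}\label{lap}
\Delta E+\nabla_aE=2\Lambda E-6E^2+2|E|^2h+4|a|^2E-3(a\otimes Ea+Ea\otimes a)+2E(a,a)h .
\end{equation}

Since $E_1$ is a simple eigenvalue, it is smooth, and so is its unit eigenvector $e=e_1$ up to sign. At a given point choose eigenvectors $e_2,e_3$ for the other two eigenvalues, in either order. We never differentiate them. Put $\Gamma_{kj}=h(\nabla_ke,e_j)$, so that
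\[
\nabla_kE_{11}=e_k(E_1),\qquad \nabla_kE_{1j}=(E_1-E_j)\Gamma_{kj}\quad(j=2,3).
\]
Introduce two Euclidean vectors with components labeled $0,1,2,3$, and two weights:
\begin{equation}
\begin{gathered}
p=(\Gamma_{32},\,-\Gamma_{22},\,\Gamma_{12},\,-a_3),\qquad
q=(-\Gamma_{23},\,-\Gamma_{33},\,-a_2,\,\Gamma_{13}),\\
B_j=1-E_j/E_1\ge c,\qquad B_2+B_3=3 .
\end{gathered}
\end{equation}
We call the last three components the spatial part. Then
\begin{equation}\label{m}
m\equiv B_2\,p+B_3\,q=(0,\nabla\log E_1).
\end{equation}
Component 0 of this equation is~(\ref{cod}) with $(k,i,j)=(2,3,1)$. Component 1 is $\nabla^kE_{k1}=0$. Components 2 and 3 are~(\ref{cod}) with $i=j=1$.

Next contract~(\ref{lap}) twice with $e$, using
\[
(\Delta E)(e,e)=\Delta E_1-2\sum_{j,k}(E_1-E_j)\Gamma_{kj}^2 .
\]
The terms quadratic in $a$ reduce to $2(E_1-E_3)a_2^2+2(E_1-E_2)a_3^2$. We obtain
\begin{equation}\label{lapE}
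\Div\nabla\log E_1=2\Lambda-3E_1+\frac{(E_2-E_3)^2}{E_1}+2B_2|p|^2+2B_3|q|^2-|m|^2 .
\end{equation}

The spatial part of $p+q$ is the vector field
\[
\theta=\nabla_ee-(\nabla\cdot e)e-a+a_1e ,
\]
which does not depend on the sign of $e$. The Ricci identity and~(\ref{static}) give
\begin{align*}
\Div\big(\nabla_ee-(\nabla\cdot e)e\big)&=\tfrac{2\Lambda}3-E_1+2(\Gamma_{23}\Gamma_{32}-\Gamma_{22}\Gamma_{33})+a\cdot\nabla_ee-a_1\nabla\cdot e,\\
\Div a&=-\Lambda,\\
\Div(a_1e)&=-E_1-\tfrac\Lambda3+a\cdot\nabla_ee+a_1\nabla\cdot e .
\end{align*}
Therefore
\begin{equation}\label{divth}
\Div\theta=\tfrac{4\Lambda}3-2E_1-2\,p\cdot q .
\end{equation}

Now define
\begin{equation}\label{J}
J=E_1^{2/3}\Big(\nabla\log E_1-\tfrac32\theta\Big)
=\text{spatial part of }\ \tfrac12E_1^{2/3}(B_2-B_3)(p-q).
\end{equation}
In its divergence the terms $2\Lambda-3E_1$ cancel between~(\ref{lapE}) and~(\ref{divth}). Differentiating the prefactor contributes $E_1^{2/3}\big(\frac23|m|^2-m\cdot(p+q)\big)$, where $m\cdot(p+q)=B_2|p|^2+B_3|q|^2+3p\cdot q$. The terms quadratic in $p$ and $q$ add up to $B_2|p|^2+B_3|q|^2-\frac13|m|^2$, and so
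\begin{equation}\label{id}
\Div J=E_1^{2/3}\left[\frac{(E_2-E_3)^2}{E_1}+\frac{B_2B_3}{3}\,|p-q|^2\right]\ge0 .
\end{equation}

\subsection*{Vanishing of the flux}

The field $NJ$ is smooth on all of $S$. We examine its flux through each kind of boundary.

{\em Branes.} Differentiating $n\cdot\nabla N=bN$ along a tangent vector $U$ gives $\nabla^2N(n,U)=0$. So $n$ is an eigenvector of $E$, and on each connected piece $e$ is either normal or tangent. If $e=n$, then $\Gamma_{22}=\Gamma_{33}=b$ and $p_1=q_1=-b$. If $e$ is tangent, take $e_2=n$. Then $\Gamma_{12}=-b$ and $a_2=b$, so $p_2=q_2=-b$. In both cases
\begin{equation}\label{pn}
p\cdot n=q\cdot n=-b ,
\end{equation}
and $J\cdot n=0$ by~(\ref{J}), whatever the tension.

{\em Horizons.} Multiply~(\ref{cod}) by $N$, set $i=j=1$ and let $N\to0$. This gives
\[
(E_1-E_3)\,e_2(N)=(E_1-E_2)\,e_3(N)=0 ,
\]
so $\nabla N$ is parallel to $e$. Hence $N\theta$ and $NJ$ vanish on a horizon.

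{\em Infinity.} Equations~(\ref{gap}), (\ref{J}) and~(\ref{id}) imply $|J|^2\le C'\Div J$ for some constant $C'$. For a compactly supported Lipschitz function $\chi$, the two previous steps give
\[
\int_S N\chi^2\Div J=-2\int_S N\chi\,J\cdot\nabla\chi .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{cut}
\int_S N\chi^2\Div J\le4C'\int_S N|\nabla\chi|^2 .
\end{equation}
If $S$ is compact we take $\chi=1$. Otherwise let $R$ be the Euclidean radius in the end, in units of $\ell$. Let $\chi$ decrease from 1 at $R=R_1$ to 0 at $R=R_1^2$, linearly in $\log R$. The Euclidean sphere of radius $R$ has area element $2\pi R\,dz$, so the right side of~(\ref{cut}) is at most a constant times
\[
\int_{R_1}^{R_1^2}\frac{dR}{R^2\log^2R_1}\int_1^R\frac{2\pi R\,dz}{z^2}\le\frac{2\pi}{\log R_1}.
\]
This tends to zero as $R_1\to\infty$.

In both cases $\Div J=0$, and~(\ref{id}) gives $E_2=E_3$ and $p=q$.

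\subsection*{The metric and the brane}

Put $u=E_1^{1/3}$. By~(\ref{m}) we now have $p=q=(0,\nabla\log u)$. For $U$ orthogonal to $e$ this reads
\[
\nabla_Ue=-e(\log u)\,U,\qquad \nabla_ee=(\nabla\log u)^\perp,\qquad U(uN)=0 .
\]
The first two relations say that $e/u$ is a parallel unit vector of the metric $u^2h$. The third says that $\hat N=uN$ varies only along $e$. Hence $\hat g=u^2g$ is the product~(\ref{product}).

Write the Gaussian curvatures of $\gamma$ and $g_L$ as $3X$ and $-3Y$. The tidal eigenvalue of a product along $e$ is one third of the sum of its two curvatures. Rescaling back to $g$ gives $u^3=u^2(X-Y)$, that is, $u=X-Y$.

The Einstein equations for $g=u^{-2}\hat g$ are
\begin{equation}
\widehat{\rm Ric}+\frac{2\hat\nabla^2u}{u}+\left(\frac{\hat\Box u}{u}-\frac{3|\hat\nabla u|^2+\Lambda}{u^2}\right)\hat g=0 .
\end{equation}
They require $\hat\nabla^2X=f\gamma$ and $\hat\nabla^2Y=\tilde fg_L$, for functions $f$ and $\tilde f$ on the two factors. Comparing the two blocks gives
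\[
2f+3X^2=3Y^2-2\tilde f .
\]
The two sides depend on different variables, so they equal a constant $c_1$. The remaining equation becomes
\[
|\hat\nabla X|^2+|\hat\nabla Y|^2=\ell^{-2}+(c_1X-X^3)-(c_1Y-Y^3).
\]
Separating variables once more gives~(\ref{XY}). The constants $c_0$ and $c_1$ are the same throughout the connected manifold $S$.

If $X$ is not constant, the rotated gradient of $X$ is a Killing vector $\partial_\phi$, and $\gamma=dX^2/G+G\,d\phi^2$. If $Y$ is not constant, then $dY/d\rho\propto\hat N$, and $g_L=-H\,dt^2+dY^2/H$ after rescaling $t$. When neither is constant we have~(\ref{C}), with $x=X$, $y=Y$ and $A=\mu=1$.

If only $X$ is constant, the coordinate $r=1/(X-Y)$ gives Schwarzschild-AdS with metric function $r^2/\ell^2+3X-1/r$. If only $Y$ is constant, we get its double analytic continuation. If both were constant, we would have $X=-Y=u/2$ and $\ell^{-2}+4X^3=0$, which is impossible.

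Finally,~(\ref{pn}) now says that $n(\log u)=-b$. The extrinsic curvature of the brane in $\hat g$ is proportional to $b+n(\log u)$, so it vanishes. Moreover the $\hat g$-unit normal satisfies $\hat n(X-Y)=-b$. There are two cases.
\begin{itemize}
\item If $e$ is normal to the brane, the brane lies at constant $\rho$ with $d\hat N/d\rho=0$. This is a surface of constant $y$ with $H'(y)=0$.
\item If $e$ is tangent to the brane, the brane is the product of $L$ with a geodesic of $\gamma$, and $\hat n(X)=-b$. For $x=\xi(\phi)$ this reads $G^2=b^2\big(G+\xi'^2/G\big)$, which is~(\ref{xi}).
\end{itemize}
These are the two kinds of static brane listed in section 2, and Theorem~1 follows.

\end{document}
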